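\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Ot}{\tilde O}

\title{Subquadratic Regular Expression Matching on Compressible Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regular expression matching asks whether a string $Q$ of length $n$ belongs to the language of a regular expression $R$ of length $m$. The fastest known algorithms beat the textbook $O(nm)$ bound by about two logarithmic factors, and the formula-SAT hypothesis rules out more than a polylogarithmic gain in the worst case.

We show that this barrier disappears when either input is polynomially compressible. Take $m=n$ and ignore polylogarithmic factors. If $R$ is given by $g$ regular definitions, we gain a factor $(m/g)^{0.31}$ on every string. If $Q$ has $z$ LZ77 phrases, we gain a factor $2^{\Omega(\sqrt{\lg(n/z)})}$ for every expression, $(n/z)^{0.31}$ for expressions without large starred subexpressions, and $\sqrt{n/z}$ for unambiguous expressions. If $z\le n^{1/25}$, we match every expression in truly subquadratic time.

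The main technique is to replace table lookups on blocks of logarithmic size by batched matrix products on blocks of polynomial size.
\end{abstract}

\section{Introduction}
Regular expressions build sets of strings from single characters using concatenation ($\odot$), union ($\mid$), and star ($^*$). Deciding whether a string $Q$ of length $n$ matches an expression $R$ of length $m$ is a basic step in text search, lexical analysis, and sequence analysis.

Thompson~\cite{Tho68} solved the problem in $O(nm)$ time, and Galil~\cite{Gal85} asked for a faster solution. Myers~\cite{Mye92} saved a factor $\lg n$, and Bille and Thorup~\cite{BT09} saved about $\lg^{3/2}n$. Bille and G{\o}rtz~\cite{BG26} recently saved about $\lg^2n$. Their algorithm tabulates how each small piece of the automaton acts on each string of logarithmic length, which pays off because such short strings must repeat in $Q$.

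Much larger savings are unlikely in the worst case. A polynomial saving would refute the orthogonal vectors hypothesis~\cite{BI16}, and a saving of $\lg^{7+\varepsilon}n$ would refute the formula-SAT hypothesis~\cite{AB18}.

Many inputs, however, repeat at far larger scales. Versioned documents and genome collections have small LZ77 parses. Large expressions often arise by expanding named subexpressions or bounded repetitions. If $Q$ has $z$ LZ77 phrases, multiplying transition matrices along a grammar for $Q$ takes $\Ot(zm^\omega+n)$ time, where $\omega$ is the exponent of matrix multiplication~\cite{PR99,Ryt03}. Abboud et al.~\cite{ABBK17} give evidence that, for general automata, combinatorial algorithms cannot beat the better of this method and plain simulation. See~\cite{Nav03,BFG09} for algorithms on LZ78-compressed strings. Symmetrically, if $R$ is given by $g$ definitions, computing the substrings matched by each definition takes $O(gn^\omega)$ time.

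These bounds help only when the uncompressed input is short. For $m=n$ they are at least quadratic, however well the other input compresses. For edit distance, in contrast, every polynomial compression ratio gives a polynomial speedup~\cite{HLLW13}. That result uses the planarity of the alignment graph, which regular expression matching lacks.

\subsection{Setup and Results}
We use a word RAM whose words hold a character or an integer of size $n+m$. The alphabet is otherwise arbitrary. The notation $\Ot$ hides factors polylogarithmic in $n+m$, and \emph{high probability} means $1-(n+m)^{-C}$ for any fixed $C$.

Fix $\omega\in(2,3)$ such that the product of two $k\times k$ Boolean matrices takes $O(k^\omega)$ time. The transitive closure of such a matrix then also takes $O(k^\omega)$ time~\cite{FM71}. We may take $\omega=2.372$~\cite{ADV25}, which gives $(3-\omega)/2=0.314$. The recently announced bound of $9/4$~\cite{Ope26} raises this value to nearly $3/8$.

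Our first result assumes nothing about the string.

\begin{theorem}\label{thm:expression}
Let $R$ be given by $g$ regular definitions and have expanded length $m$. Let $Q$ have length $n$, and put $\rho=\min\{m/g,n^2\}$. We can solve regular expression matching in
\[
 \Ot\left(\frac{nm}{\rho^{(3-\omega)/2}}\right)
\]
time.
\end{theorem}

A bounded repetition with bound $k$ needs only $O(\lg k)$ definitions, so the theorem covers arbitrarily nested repetitions. Our other results concern an explicitly given expression and a compressible string.

\begin{theorem}\label{thm:string}
Let $R$ have length $m$, and let $Q$ have length $n$ and $z$ LZ77 phrases. Put $\rho=\min\{n/z,m^2\}$. We can solve regular expression matching
\begin{enumerate}
\item[(a)] in $\Ot\bigl(nm/2^{\Omega(\sqrt{\lg\rho})}\bigr)$ time, with high probability, for every $R$;
\item[(b)] in $\Ot(nm/\rho^{(3-\omega)/2})$ time if every starred subexpression of $R$ has length at most $\sqrt\rho$;
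\item[(c)] in $\Ot(nm/\sqrt\rho)$ time if $R$ is unambiguous.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:high}
If $m\le n$ and $Q$ has $z\le n^{1/25}$ LZ77 phrases, we can solve regular expression matching for every $R$ in $\Ot(n^{0.995}m+n)$ time, with high probability.
\end{theorem}

To our knowledge, these are the first bounds in terms of $g$ or $z$ that save more than a polylogarithmic factor for $m=n$.

The results have two limits. They do not improve the worst-case bound of~\cite{BG26}, since they give nothing on incompressible inputs. Also, for arbitrary expressions and $z>n^{1/25}$, the saving we state is subpolynomial. Our proof of Theorem~\ref{thm:string}(a) shows that any truly subcubic algorithm for online matrix-vector multiplication would make that saving polynomial in $\rho$.

\subsection{Techniques}
Matching is reachability in the product of an automaton and a string. We cut the automaton into fragments with $O(x)$ states and the string into blocks of length at most $x$. This cuts the product into \emph{tiles}, each with $O(x)$ boundary vertices. On compressible inputs the same tiles recur even when $x$ is polynomially large, as in algorithms for compressed edit distance~\cite{CLZ03,HLLW13}.

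Recurrence alone saves nothing. A tile is too large to tabulate, and applying its boundary-to-boundary matrix to one vector takes $x^2$ time, as much as searching the tile. We gain by applying one matrix to many vectors at once. The difficulty is that these vectors depend on each other.

We handle this with bottom-up and top-down traversals adapted from the simulation of Bille and G{\o}rtz~\cite{BG26}. We run the traversals on the derivation tree of the compressed input and order the work by grammar symbol. All occurrences of a symbol then become ready together and can share matrix products. With a compressed expression, we do this once per block of the string. With a compressed string, we do it $O(1)$ times per fragment of the automaton.

The second use needs an order on the fragments, and large stars destroy that order. For such expressions we use the online matrix-vector algorithm of Larsen and Williams~\cite{LW17}. For unambiguous expressions a plain search suffices, by the same kind of argument that speeds up the simulation of dense unambiguous automata~\cite{CPRM26}.

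For Theorem~\ref{thm:high}, we turn the traversals into a circuit of dense matrices with few distinct layers. We evaluate it by adapting the sampling algorithm that Jin~\cite{Jin26} designed for dense automata.

\subsection{Outline}
Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:tiles} introduces fragments and tiles. Section~\ref{sec:hier} gives the batched traversals. Sections~\ref{sec:expression}, \ref{sec:string}, and~\ref{sec:high} prove the three theorems in order.

\subsection{AI Declaration}
The results and the text of this paper were produced by an AI system.

\section{Regular Expressions, Automata, and Grammars}\label{sec:prelim}

\paragraph{Regular Expressions}
We identify an expression with its parse tree. A leaf is labeled by a character or by $\epsilon$, a unary node by $*$, and a binary node by $\odot$ or $\mid$. The length $m$ is the number of nodes.

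A list of \emph{regular definitions} $X_1,\ldots,X_g$ defines each $X_i$ as a character, $\epsilon$, $X_j^*$, $X_j\odot X_k$, or $X_j\mid X_k$, with $j,k<i$. It represents the expression obtained by fully expanding $X_g$. We assume that every definition is used, so $g\le m$.

\paragraph{Thompson's Automata}
We use the following form of Thompson's automaton $N$ for $R$. Each node $v$ has two states $\theta_v$ and $\phi_v$. A leaf labeled $\alpha$ \emph{contributes} a transition $\theta_v\to\phi_v$ labeled $\alpha$. The other nodes contribute $\epsilon$-transitions:
\begin{itemize}
\item a concatenation with children $l,r$ contributes $\theta_v\to\theta_l$, $\phi_l\to\theta_r$, and $\phi_r\to\phi_v$;
\item a union with children $l,r$ contributes $\theta_v\to\theta_l$, $\theta_v\to\theta_r$, $\phi_l\to\phi_v$, and $\phi_r\to\phi_v$;
\item a star with child $c$ contributes $\theta_v\to\theta_c$, $\phi_c\to\theta_c$, $\phi_c\to\phi_v$, and $\theta_v\to\phi_v$.
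\end{itemize}
Write $\theta_R,\phi_R$ for the states of the root. A string matches $R$ exactly when some path from $\theta_R$ to $\phi_R$ spells it. We call $R$ \emph{unambiguous} if no string is spelled by two such paths. The construction gives three facts.
\begin{enumerate}
\item[(F1)] Every state lies on a path from $\theta_R$ to $\phi_R$.
\item[(F2)] All transitions entering a given state are contributed by one node.
\item[(F3)] A state on a cycle belongs to a proper descendant of a star node.
\end{enumerate}

\paragraph{Product Graphs}
Let $A$ be a subautomaton of $N$ and let $q$ be a nonempty string. The graph $A\times q$ has a vertex $(s,i)$ for each state $s$ of $A$ and each $0\le i\le|q|$. The vertices with a fixed $i$ form a \emph{column}. For $0\le i<|q|$, an $\epsilon$-transition $s\to s'$ gives an edge $(s,i)\to(s',i)$, and a transition $s\to s'$ labeled $q[i+1]$ gives an edge $(s,i)\to(s',i+1)$.

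The last column has no $\epsilon$-edges, so consecutive substrings give edge-disjoint graphs. To compensate, we append an arbitrary character to the input and from now on call the result $Q$. This increases $n$ and $z$ by at most one. The original string matches $R$ exactly when the \emph{target} $(\phi_R,|Q|-1)$ is reachable from $(\theta_R,0)$ in $N\times Q$.

\paragraph{Grammars}
We use the LZ77 parse without self-references. A \emph{string grammar} is an acyclic set of rules $X\to a$ and $X\to YZ$ that derives a single string. Rytter~\cite{Ryt03} constructs in $\Ot(n)$ time a grammar for $Q$ with $O(z\lg n)$ rules whose derivation tree has height $O(\lg n)$.

\section{Automata Techniques}\label{sec:tiles}

\subsection{Clusters and Fragments}
A \emph{cluster} is a connected set of parse tree nodes with at most two \emph{outside children}, meaning nodes outside the set whose parent is inside. Its highest node is its \emph{top}.

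The \emph{fragment} of a cluster consists of the transitions contributed by its nodes, together with the states of its nodes and of its outside children. The at most six states of the top and the outside children are its \emph{interface states}. A transition incident to $\theta_v$ or $\phi_v$ is contributed by $v$ or by its parent. Hence fragments of disjoint clusters share only states that are interface states of both.

We need a decomposition like the one in~\cite{BT09,BG26} that treats equal subexpressions equally.

\begin{lemma}\label{lem:clusters}
For $1\le x\le m$, the parse tree has a partition into $O(m/x)$ clusters of at most $3x+1$ nodes such that
\begin{enumerate}
\item the subexpression at the top of a cluster determines that cluster and all clusters below it, and
\item every top other than the root has more than $x$ nodes in its subtree.
\end{enumerate}
The tree of clusters can be built in $O(m)$ time from $R$, or in $O(gx+m/x)$ time from $g$ definitions.
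\end{lemma}

\begin{proof}
Call a node \emph{large} if its subtree has more than $x$ nodes. If the root is not large, use one cluster. Otherwise, let the \emph{step} of a large node consist of that node and the subtrees of its children that are not large. A step has at most $2x+1$ nodes.

Form the cluster with top $v$ as follows, starting at the root. Take the step of $v$. While the cluster has at most $x$ nodes and the last large node taken has exactly one large child, add the step of that child. The large children of the last large node become the tops of the next clusters. The size bound and both properties follow.

A step without large children is a whole large subtree. Thus every cluster has more than $x$ nodes or has two child clusters. At most $m/x$ clusters are of the first kind, and they include all leaves of the cluster tree. So there are fewer than $2m/x$ clusters.

Given definitions, we compute their expanded lengths, form the cluster of each large definition once in $O(x)$ time, and unfold the cluster tree.
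\end{proof}

\subsection{Tiles}
A \emph{tile} is a graph $A\times q$, where $A$ is the fragment of a cluster with at most $3x+1$ nodes and $|q|\le x$. Its \emph{ports} are the vertices in its first and last columns and the vertices whose state is an interface state. There are $O(x)$ ports.

The \emph{tile matrix} records which ports reach which ports inside the tile. Reachability always includes paths of length zero. We compute all our matrices with the following lemma.

\begin{lemma}\label{lem:glue}
Let $H=H_1\cup\cdots\cup H_d$ with $d=O(1)$. Suppose that $K_i\subseteq V(H_i)$ has size $O(x)$ and contains every vertex that $H_i$ shares with another $H_j$. Given reachability on each $K_i$ inside $H_i$, we can compute reachability on $\bigcup_iK_i$ inside $H$ in $O(x^\omega)$ time.
\end{lemma}

\begin{proof}
Split a path between two vertices of $\bigcup_iK_i$ into subpaths that each lie in one $H_i$, with consecutive subpaths in different graphs. An endpoint of a subpath in $H_i$ either belongs to $K_i$ by assumption or also lies in another $H_j$. In both cases it is in $K_i$. The required relation is therefore the transitive closure of the union of the given ones.
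\end{proof}

We call this operation \emph{gluing}. It gives the matrix of $A\times q_1q_2$ from those of $A\times q_1$ and $A\times q_2$. For a fixed $q$, it also gives the matrix for a cluster from the matrices for two clusters that partition it. In both cases the two smaller tiles share only ports, and their ports include those of the larger tile.

A tile with one character or one parse tree node has only $O(x)$ vertices. We compute its matrix directly in $O(x^\omega)$ time.

\section{Computing Reachability in Batches}\label{sec:hier}
A \emph{hierarchy} is a rooted tree with at most two children per node, in which every node $u$ has a \emph{local graph} $L_u$. Let $H_u$ be the union of the local graphs in the subtree of $u$, and let $H$ be the union of all of them. Every node also has vertex sets $B_u\subseteq K_u\subseteq V(L_u)$ with $|K_u|=O(x)$ such that
\begin{itemize}
\item $B_u$ contains every vertex of $H_u$ that occurs in a local graph outside the subtree of $u$, and
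\item $B_c\subseteq K_u$ for every child $c$ of $u$.
\end{itemize}
Let $M_u$ be the matrix of reachability on $K_u$ inside $H_u$. For $Y\subseteq K_u$, write $M_u(Y)$ for the vertices of $K_u$ that $Y$ reaches inside $H_u$. Evaluating $M_u(Y)$ is one Boolean matrix-vector product. We obtain $M_u$ by gluing reachability on $K_u$ inside $L_u$ with the matrices $M_c$ restricted to $B_c$.

Each node comes with a set of \emph{sources} $S_u\subseteq K_u$. The goal is to find, for every $u$, the vertices of $K_u$ that some source reaches in $H$.

\subsection{Phase 1: Paths Inside a Subtree}
From the leaves to the root, compute
\begin{equation}\label{eq:up}
 U_u=M_u\Bigl(S_u\cup\bigcup_{c\text{ child of }u}(U_c\cap B_c)\Bigr).
\end{equation}

\subsection{Phase 2: Paths in the Whole Graph}
At the root $r$, set $W_r=U_r$. From the root to the leaves, compute for each child $c$ of a node $u$
\begin{equation}\label{eq:down}
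 W_c=U_c\cup M_c(W_u\cap B_c).
\end{equation}

\subsection{Correctness}
\begin{lemma}\label{lem:correct}
The set $U_u$ consists of the vertices of $K_u$ reachable inside $H_u$ from sources in the subtree of $u$. The set $W_u$ consists of the vertices of $K_u$ reachable in $H$ from any source.
\end{lemma}

\begin{proof}
Both recurrences only concatenate paths of the stated kind. It remains to show that they miss no vertex.

For $U_u$, use induction from the leaves. Consider a path inside $H_u$ to $y\in K_u$. If it starts in $S_u$, then $y\in U_u$. Otherwise it starts at a source in the subtree of a child $c$. Let $p$ be the end of its longest prefix inside $H_c$. Either $p=y\in V(L_u)$, or the next edge belongs to a local graph outside the subtree of $c$. In both cases $p\in B_c$. Induction gives $p\in U_c$, so $y\in U_u$ by~\eqref{eq:up}.

For $W_u$, use induction from the root, where the claim has just been proved. Consider a path from a source to $y\in K_c$, where $c$ is a child of $u$. If it starts at a source in the subtree of $c$ and stays inside $H_c$, then $y\in U_c$. Otherwise, let $p$ be the start of its longest suffix inside $H_c$. Then $p$ is a source of a node outside the subtree of $c$, or it is the head of an edge in the local graph of such a node. Hence $p\in B_c\subseteq K_u$. Induction gives $p\in W_u$, so $y\in W_c$ by~\eqref{eq:down}.
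\end{proof}

\subsection{Batching and Analysis}
We store subsets of $K_u$ as bit vectors. We assume that we know the positions of the vertices of $B_c$ in the numberings of both $K_c$ and $K_u$.

A hierarchy has $g$ \emph{types} if its nodes are labeled from $\{1,\ldots,g\}$ so that every child has a smaller label than its parent and nodes with equal labels have equal matrices.

\begin{lemma}\label{lem:batch}
Given a hierarchy with $h$ nodes and $g$ types, and the matrix of each type, we can compute all sets $W_u$ in $O(gx^\omega+hx^{\omega-1})$ time.
\end{lemma}

\begin{proof}
In Phase~1, take the types in increasing order. When we reach type $i$, all children of its $h_i$ nodes are done, so all $h_i$ arguments in~\eqref{eq:up} are known. Arrange them in groups of $x$ and multiply each group by the common matrix. This takes $O((1+h_i/x)x^\omega)$ time. Phase~2 works in the same way with the types in decreasing order. Summing over the types proves the bound. Assembling the vectors takes $O(hx)$ time in total.
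\end{proof}

\subsection{State-Set Transitions}\label{sec:transition}
Fix the partition of Lemma~\ref{lem:clusters} and a string $q$ with $|q|\le x$. The tree of clusters is a hierarchy for $N\times q$, which we call the \emph{cluster hierarchy}. For a cluster $u$ with fragment $A$ and top $v$, let $L_u=A\times q$, let $K_u$ be its set of ports, and let $B_u=\{\theta_v,\phi_v\}\times\{0,\ldots,|q|\}$.

Given a partition of $Q$ into blocks of length at most $x$, we solve the matching problem by running both phases on each block from left to right. The first block has the single source $(\theta_R,0)$. In each later block, $S_u$ is the last column of $W_u$ from the preceding block, viewed as the first column of the new block.

Edges of $N\times Q$ never lead to an earlier column, and every vertex of a first or last column is a port. By Lemma~\ref{lem:correct} and induction on the blocks, the target is reachable exactly when it belongs to $W_r$ in the last block.

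\section{Compressed Expressions}\label{sec:expression}

\begin{proof}[Proof of Theorem~\ref{thm:expression}]
Set $x=\lceil\sqrt\rho\rceil$, so that $x\le\min\{n,m\}$ and $gx^2=O(m)$. Apply Lemma~\ref{lem:clusters} and cut $Q$ into $O(n/x)$ blocks of length at most $x$. Let the type of a cluster be the index of the definition at its top. For each block $q$, the first property in Lemma~\ref{lem:clusters} shows that the cluster hierarchy has $g$ types.

We compute their matrices as follows, using the notions of large nodes and steps from the proof of that lemma.
\begin{enumerate}
\item In order of definition, compute the tile matrix of the whole subtree of each definition that is not large, and of the step of each large one. Each needs $O(1)$ gluings.
\item By doubling, compute for each large definition and each $j$ the tile matrix of the chain of $2^j$ steps that starts there and follows unique large children. Do so only when this chain exists and has at most $3x+1$ nodes.
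\item A cluster of the partition is a whole small subtree or a chain of at most $x+1$ steps. Obtain its tile matrix by gluing $O(\lg(x+1))$ of the matrices above.
\item In increasing order of type, glue each tile matrix with the matrices of the child types to obtain $M_u$.
\end{enumerate}
This takes $\Ot(gx^\omega)$ time. By Lemma~\ref{lem:batch}, the total time for the block is
\[
 \Ot\bigl(gx^\omega+(m/x)x^{\omega-1}\bigr)=\Ot(mx^{\omega-2}).
\]
The procedure of Section~\ref{sec:transition} therefore takes $\Ot(nm/x^{3-\omega})$ time.
\end{proof}

\section{Compressed Strings}\label{sec:string}
We now prove Theorem~\ref{thm:string}. Set $x=\lceil\sqrt\rho\rceil$, so that $x\le\min\{n,m\}$ and $zx^2=O(n)$. Each claimed bound is $\Omega(n+m)$, so it absorbs the cost of building the grammar and the clusters.

\subsection{Preprocessing}\label{sec:pre}
Build Rytter's grammar and the clusters of Lemma~\ref{lem:clusters}. Call a nonterminal \emph{short} if it derives at most $x$ characters, and \emph{long} otherwise. Prune the derivation tree below its short nonterminals.

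Each level of the pruned tree has at most $n/x$ long nodes, so the tree has $\Ot(n/x)$ nodes. Its leaves cut $Q$ into $\Ot(n/x)$ \emph{blocks}, each derived by one of the $\Ot(z)$ short nonterminals.

For part (a), we also compute the cluster hierarchy for every short nonterminal. We first obtain all tile matrices by gluing along the rules of the grammar. We then obtain all matrices $M_u$ by gluing along the tree of clusters. There are $\Ot(zm/x)$ matrices, so this takes
\begin{equation}\label{eq:pre}
 \Ot(zmx^{\omega-1})
\end{equation}
time. This bound holds for every $x\le\min\{n,m\}$. For our choice of $x$ it is $\Ot(nm/x^{3-\omega})$.

\subsection{Arbitrary Expressions}
In \emph{online matrix-vector multiplication}, we receive a $k\times k$ Boolean matrix and then $k$ vectors. We must return each product before seeing the next vector. Larsen and Williams~\cite{LW17} solve this in total time $T(k)=k^3/2^{\Omega(\sqrt{\lg k})}$, with all answers correct with probability at least $2/3$.

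\begin{proof}[Proof of Theorem~\ref{thm:string}(a)]
Pad all matrices to a common dimension $k=\Theta(x)$ and run the procedure of Section~\ref{sec:transition}. It makes $\Ot(nm/x^2)$ matrix-vector products with $\Ot(zm/x)$ different matrices.

Give each matrix its own instance of the online algorithm, and start a new instance after every $k$ products. The number of instances is
\[
 \Ot(zm/x+nm/x^3)=\Ot(nm/x^3).
\]
Run $O(\lg(n+m))$ independent copies of each instance and take majority answers. As long as the answers are correct, the vectors presented to an instance depend only on the input. A union bound thus shows that all answers are correct with high probability. The total time is $\Ot(nm\,T(k)/k^3+nm/x^{3-\omega})$.
\end{proof}

\subsection{Expressions with Small Stars}
Here we exchange the roles of the two inputs and process the whole string for one fragment at a time.

\begin{lemma}\label{lem:row}
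Let $A$ be the fragment of a cluster in the partition. Call a vertex of $A\times Q$ an interface vertex if its state is an interface state. Given a set of interface vertices, we can find all interface vertices reachable from it inside $A\times Q$ in $\Ot(nx^{\omega-2})$ time.
\end{lemma}

\begin{proof}
We turn the pruned derivation tree into a hierarchy for $A\times Q$. At a leaf with block $q$, the local graph is the tile $A\times q$, and $K_u$ is its set of ports. At an internal node, the local graph has no edges. Its vertex set is $K_u$, which consists of the first and last columns of the two children. At every node, $B_u$ consists of the first and last column of its substring. Both conditions on a hierarchy hold.

The matrix $M_u$ depends only on the nonterminal at $u$. Numbering the nonterminals by increasing length thus gives $\Ot(z)$ types. Gluing along the rules gives their matrices in $\Ot(zx^\omega)$ time.

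Every interface vertex is a port of a leaf. We can therefore supply the given set as sources and read the answer from the sets $W_u$. Lemma~\ref{lem:batch} bounds the time by $\Ot(zx^\omega+(n/x)x^{\omega-1})=\Ot(nx^{\omega-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:string}(b)]
Every starred subexpression has at most $x$ nodes. By the second property in Lemma~\ref{lem:clusters}, no top is a proper descendant of a star. Every interface state belongs to a top, so by (F3) none lies on a cycle. Order the $O(m/x)$ interface states so that $s'$ precedes $s$ whenever $s'\ne s$ reaches $s$ in $N$. This takes $O(m)$ time, and $\theta_R$ comes first.

In this order, we compute the set $P(s)$ of positions $i$ for which $(s,i)$ is reachable from $(\theta_R,0)$. No transition enters $\theta_R$, so $P(\theta_R)=\{0\}$.

Let $s$ be a later interface state. By (F2), one fragment $A$ contains all transitions entering $s$. Apply Lemma~\ref{lem:row} to $A$, starting from the vertices $(s',i')$ where $s'$ is an interface state of $A$ preceding $s$ and $i'\in P(s')$. Let $P(s)$ consist of the positions $i$ for which $(s,i)$ is found.

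Every vertex found is reachable from $(\theta_R,0)$. Conversely, take a path from $(\theta_R,0)$ to $(s,i)$. Let $(s',i')$ be its last vertex before the end whose state is an interface state. Fragments meet only in interface states, so the rest of the path lies in $A\times Q$. Moreover, $s'$ precedes $s$. By induction $i'\in P(s')$, so $(s,i)$ is found.

We accept if $|Q|-1\in P(\phi_R)$. The time is $\Ot((m/x)\,nx^{\omega-2})=\Ot(nm/x^{3-\omega})$.
\end{proof}

\subsection{Unambiguous Expressions}
This case needs no matrix multiplication.

\begin{proof}[Proof of Theorem~\ref{thm:string}(c)]
For any string $q$, there is at most one path from any vertex of $N\times q$ to any other, and there is no cycle. Indeed, two paths with the same endpoints would give two paths in $N$ with the same endpoints spelling the same string. By (F1), these extend to two accepting paths for one string.

A \emph{hop} of a tile is a nonempty path between two of its ports with no port in its interior. We store the hops of a tile as adjacency lists on its ports.

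Consider edge-disjoint tiles in a product graph that meet only in ports, and search their hops from a single port. A path between ports splits into hops in exactly one way. Hence every hop examined by the search leads to a new port, since otherwise two different paths would reach that port. The search therefore takes time linear in the number of ports it reaches.

We compute the hops of $A\times q$ for every fragment $A$ and every short nonterminal with string $q$. If $q$ is one character, all vertices are ports and the hops are the edges. If $q=q_1q_2$, we search the hops of $A\times q_1$ and $A\times q_2$ from each port of $A\times q$. We do not continue beyond other ports of $A\times q$. These $O(x)$ searches take $O(x)$ time each. Over all fragments and nonterminals, the time is $\Ot(z(m/x)x^2)=\Ot(nm/x)$.

The fragments and the blocks partition the edges of $N\times Q$ into $\Ot(nm/x^2)$ tiles with $\Ot(nm/x)$ ports in total. Each port belongs to at most four tiles. One search from $(\theta_R,0)$, using the stored lists, decides whether the target is reachable in $\Ot(nm/x)$ time.
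\end{proof}

\section{Highly Compressed Strings}\label{sec:high}
When there are few distinct blocks, the same matrices recur within short stretches of the string. We use this to batch products even in the presence of large stars.

\subsection{Block Circuits}
A \emph{block circuit} has layers $0,\ldots,\ell$, each consisting of $p$ Boolean vectors of length $k$. Layer $0$ is given, and every later layer carries one of $g$ letters. Each vector in a later layer is the OR of $O(1)$ products of a $k\times k$ matrix with an earlier vector of the same layer or a vector of the preceding layer. Each vector is an input to $O(1)$ products. All layers are wired alike, and each matrix depends only on its place in the layer and on the letter.

We regard the entries of the vectors as vertices and the ones of the matrices as edges. An entry is \emph{true} if its value is one.

The next lemma adapts the algorithm of Jin~\cite{Jin26}. We sample separately from each vector, so that the remaining work is small compared with the $pk^2$ possible edges of a layer.

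\begin{lemma}\label{lem:circuit}
Suppose that $\ell,p,k,g$ are at most polynomial in $n$. For any integer $1\le c\le\sqrt k$, we can evaluate a block circuit, with high probability, in time
\[
 \Ot\bigl(cg^2pk^\omega+c^3g\ell p^2k^{\omega-1}+(\ell+cg)pk^2/c^{3-\omega}\bigr).
\]
\end{lemma}

\begin{proof}
Divide layers $1,\ldots,\ell$ into \emph{epochs} of $t=cg$ layers, the last possibly shorter. From each vector, sample $\Theta(c^2\lg n)$ entries independently and uniformly, and call them \emph{hubs}. There are $h=\Ot(c^2\ell p)$ hubs.

The true entries do not depend on the sample. With high probability, the following therefore holds for every product: if an output entry has more than $k/c^2$ true in-neighbors in the input vector, then one of them is a hub. We assume this below, and abort if the time bound is exceeded.

\emph{Preprocessing the hubs.}
For every hub outside layer $0$, we find its \emph{ancestors}: the entries of the layer preceding its epoch that reach it. To do so, we evaluate the epoch backwards with transposed matrices, starting with a single one at the hub.

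We run these evaluations for the hubs of all epochs together. There are $O(tp)$ places of products in an epoch. At each place, we multiply at most $h$ vectors, each by one of $g$ matrices. Grouping the vectors by matrix, as in Lemma~\ref{lem:batch}, takes $O(gk^\omega+hk^{\omega-1})$ time per place. This gives the first two terms of the bound.

We now process the epochs in order. At the start of an epoch, the preceding layer is known.

\emph{Marking.}
A hub is true exactly when one of its ancestors is true. We test this in $O(pk)$ time per hub, which is within the second term in total. We then mark all entries of the epoch that are out-neighbors of true hubs, including hubs in the preceding layer. This takes $O(k)$ time per hub. Every marked entry is true. In each product, an unmarked output entry has at most $k/c^2$ true in-neighbors.

\emph{Listing.}
Divide the output entries of each product into $O(k/c)$ fixed groups of size at most $c$. For every input entry, we list the groups in which it has an unmarked out-neighbor. For one product and one group, this requires multiplying a $k\times c$ matrix by the indicator vector of the unmarked entries in the group.

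All these vectors are known for the whole epoch. Fix a place in the layer and a group. There are at most $t$ vectors, distributed among $g$ matrices. Taking $c$ vectors at a time gives at most $t/c+g=2t/c$ products of a $k\times c$ matrix with a $c\times c$ matrix. Each takes $O(kc^{\omega-1})$ time. The cost for the epoch, including writing the lists, is
\[
 O\bigl(p\cdot(k/c)\cdot(t/c)\cdot kc^{\omega-1}\bigr)=O(tpk^2/c^{3-\omega}).
\]

\emph{Evaluating.}
Compute the vectors of the epoch in order, initializing each with its marked entries. For each product and each true input entry, scan the groups in its list and set its out-neighbors in those groups to true. This finds all unmarked true entries.

Each scan takes $O(c)$ time and can be charged to a different edge from a true entry to an unmarked entry. A product has at most $k^2/c^2$ such edges. The cost for the epoch is $O(tpk^2/c)$, which is within the cost of listing.

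Summing over the $\lceil\ell/t\rceil$ epochs gives the third term.
\end{proof}

\subsection{Analysis}
\begin{proof}[Proof of Theorem~\ref{thm:high}]
Take $\omega=2.372$, $x=\lceil n^{0.66}\rceil$, and $c=\lfloor n^{0.008}\rfloor$.

If $m<x$, compute for every nonterminal with string $q$ the reachability between the first and last columns of $N\times q$, by gluing along the grammar. Doing this for the original string and taking a final $\epsilon$-closure solves the problem. The time is $\Ot(zm^\omega+n)=\Ot(n^{0.95}m+n)$.

Otherwise, perform the preprocessing of Section~\ref{sec:pre} with this value of $x$. Number the ports of each fragment in the same way for all blocks: first the first column, then the last column, and then the interface states at positions $1,\ldots,x-1$. Positions that do not lie in the interior of a block are left unused.

The procedure of Section~\ref{sec:transition} is now a block circuit. Its layers are the blocks, its letters are the short nonterminals, and its vectors are the sets $U_u$ and $W_u$. By~\eqref{eq:up} and~\eqref{eq:down}, each vector is the OR of at most three products, where we absorb copying and restriction into the matrices. Each vector is also used at most three times. The parameters are
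\[
 \ell=\Ot(n/x),\qquad p=O(m/x),\qquad k=\Theta(x),\qquad g=\Ot(z).
\]
Since $cg=\Ot(n/x)$, Lemma~\ref{lem:circuit} gives the time bound
\[
 \Ot\bigl(cz^2mx^{\omega-1}+c^3znm^2x^{\omega-4}+nm/c^{3-\omega}\bigr),
\]
whose first term also covers~\eqref{eq:pre}. Using $z\le n^{0.04}$ and $m\le n$, the three terms are at most $\Ot(n^em)$ for the respective exponents
\[
\begin{aligned}
 e&=0.008+0.08+0.66\cdot1.372<0.994,\\
 e&=0.024+0.04+2-0.66\cdot1.628<0.990,\\
 e&=1-0.008\cdot0.628<0.995.
\end{aligned}
\]
Adding the $\Ot(n)$ time for building the grammar completes the proof.
\end{proof}

\end{document}
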